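\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
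\newcommand{\cV}{\mathcal V}

\title[Euler conductors and integral dependence]{Euler Conductors and Integral Dependence in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhang and Zuo proved the Hassanzadeh--Nasrollah Nejad--Simis conjecture by showing that $\Ann_A(a)\nsubseteq aA$ if $a$ is a nilpotent element with $da=0$ in a nonzero Noetherian algebra $A$ of characteristic zero. We drop the restriction on the characteristic and replace the differential hypothesis by a weaker condition on arcs. For Artinian rings this condition is necessary and sufficient for the conclusion to hold on all modules. We also strengthen the conclusion: if $f$ is integral over its Jacobian ideal $J_f$, then $f$ acts on the Milnor algebra with Jordan blocks of every size up to its nilpotence index. The main tool is an integral-closure form of a theorem of Shamash. Finally, in $n\geq3$ variables we prove that $J_f:f\nsubseteq J_f+\overline{J_f^{(n-1)/2}}$, and that the exponent is optimal. The proof settles two conjectures of Ma and Zuo: their $s$-closure conjecture is true, and their integral-closure conjecture is true exactly for $n\leq3$.

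\smallskip
\noindent Keywords. Euler conductor, Jordan type, integral closure, finite projective dimension.

\noindent MSC(2020). Primary 14B05; Secondary 13B22, 13D05, 13A35.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a field and let $\m$ be the maximal ideal of $R=k[[x_1,\ldots,x_n]]$. Consider a series $f\in\m^2$ whose Jacobian ideal $J_f=(\partial_1f,\ldots,\partial_nf)$ is $\m$-primary, with Milnor number $\mu_f=\dim_kR/J_f$ and Tjurina number $\tau_f=\dim_kR/(J_f,f)$. Multiplication by $f$ is a nilpotent operator on $R/J_f$. It has $\tau_f$ Jordan blocks, and the size of the largest is the Brian\c{c}on--Skoda exponent $e(f)=\min\{e:f^e\in J_f\}$. The preimage in $R$ of its kernel is the \emph{Euler conductor} $J_f:f$.

In characteristic zero, Hassanzadeh, Nasrollah Nejad, and Simis conjectured that
\begin{equation}\label{eq:hns}
J_f:f\nsubseteq(J_f,f),
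\end{equation}
and they proved this for $n=2$ \cite[Conjecture 3.6 and Proposition 3.7]{HNS}. It says that some Jordan block has size one. The conjecture was recently deduced from the following theorem; see also the earlier preprint \cite{Zh}.

\begin{theorem}[Zhang--Zuo {\cite[Theorem 1.2]{ZZ}}]\label{thm:zz}
Let $A\neq0$ be a Noetherian algebra over a field $k$ of characteristic zero. If $a\in A$ is nilpotent and $d_{A/k}a=0$, then $\Ann_A(a)\nsubseteq aA$.
\end{theorem}

Its proof differentiates a trace over the dual numbers, and so depends on both the characteristic and the vanishing of $da$. We show that the noncontainment has a different source, which is present in every characteristic.

\begin{definition}\label{def:arc}
Let $a$ be an element of a ring $A$ and let $d\geq2$. A \emph{$d$-arc} of $(A,a)$ is a ring homomorphism $A\to V/(b^d)$ sending $a$ to $b$, where $V$ is a discrete valuation ring and $b\in V$ is a nonzero nonunit. The arc is \emph{finite} if $V/(b^d)$ is a finitely generated $A$-module.
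\end{definition}

On $V/(b^2)$ the kernel and the image of $b$ coincide, so a finite $2$-arc gives an $A$-module on which the noncontainment fails. Our main theorem says that arcs account for all failures.

\begin{theorem}\label{thm:main}
Let $A$ be a Noetherian ring and let $a\in A$ be nilpotent. Suppose that $(A,a)$ has no $2$-arc. Let $M\neq0$ be a finitely generated $A$-module, and let $e$ be the least integer with $a^eM=0$. Then
\begin{equation}\label{eq:chain}
aM\subsetneq aM+(0:_Ma)\subsetneq aM+(0:_Ma^2)\subsetneq\cdots\subsetneq aM+(0:_Ma^e)=M.
\end{equation}
If $A$ is Artinian, then \eqref{eq:chain} holds for all such $M$ if and only if $(A,a)$ has no finite $2$-arc.
\end{theorem}

The ring $A$ need not contain a field. The hypotheses of Theorem~\ref{thm:zz} exclude $2$-arcs (Lemma~\ref{lem:differential}), so that theorem is recovered as the first inclusion of \eqref{eq:chain} for $M=A$. For quotients of regular rings there is a criterion in terms of ideals.

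\begin{theorem}\label{thm:regular}
Let $I$ be a proper ideal of a regular ring $R$. Suppose that $f\in R$ satisfies $f^{2s}\in I^{s+1}$ for some $s\geq1$, as it does if $f\in\overline I$. Let $e$ be the least integer with $f^e\in I$. Then
\[
(I,f)\subsetneq(I:f,\,f)\subsetneq(I:f^2,\,f)\subsetneq\cdots\subsetneq(I:f^e,\,f)=R.
\]
\end{theorem}

Thus \eqref{eq:hns} holds over any field as soon as $f\in\overline{J_f}$. This is the condition under which Ma and Zuo \cite{MZ} compare $\mu_f$ and $\tau_f$ in positive characteristic, and it is automatic in characteristic zero. Moreover, \emph{every} size $1,\ldots,e(f)$ occurs among the Jordan blocks. The exponent $s+1$ cannot be lowered to $s$, even for Jacobian ideals (Example~\ref{ex:sharp}).

The proofs have two steps. A failure of \eqref{eq:chain} first produces a module of finite projective dimension over a hypersurface $R/(f^2)$. This is an argument from the theory of weak liftings of Auslander, Ding, and Solberg \cite{ADS}. The second step restricts the annihilator of such a module.

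\begin{theorem}\label{thm:shamash}
Let $(R,\m)$ be a Noetherian local ring and let $w\in\m$ be a nonzerodivisor. Let $M\neq0$ be a finitely generated $R/(w)$-module of finite projective dimension, and put $J=\Ann_RM$. Then $w^s\notin\m J^s$ for all $s\geq1$. In particular, $w\notin\overline{\m J}$.
\end{theorem}

The case $s=1$ follows from a theorem of Shamash \cite{Sha}. Dao \cite[Sections 3 and 5]{Dao} discusses it and gives other obstructions for weakly liftable modules. We prove Theorem~\ref{thm:shamash} by computing an Euler characteristic in two ways on the blow-up of $J$. Since this is an integer and not an element of $k$, the characteristic plays no role.

One can also try to strengthen \eqref{eq:hns} by enlarging its right-hand side. For a rational number $c=i/j\geq0$, write $\overline{J^c}=\{g:g^j\in\overline{J^i}\}$. In characteristic $p>0$ and for $c\geq1$, write $J^{\mathrm{cl}_c}$ for Taylor's $s$-closure with parameter $c$ \cite{Tay}. It contains $J+\overline{J^c}$, and its definition is recalled in Section~\ref{sec:prelim}. Ma and Zuo made two proposals \cite[Section 3]{MZ}; for the first, see also \cite[Conjecture 1.4]{ZZ}.

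\begin{conj}[Ma--Zuo]\label{conj:mz}
Suppose that $J_f$ is $\m$-primary and $f\in\overline{J_f}$.
\begin{enumerate}
\item[(a)] $J_f:f\nsubseteq\overline{J_f}$.
\item[(b)] If $\operatorname{char}k>0$ and $n\geq3$, then $J_f:f\nsubseteq J_f^{\mathrm{cl}_{(n-1)/2}}$.
\end{enumerate}
\end{conj}

They proved (a) for $n=2$ in positive characteristic, and Zhang and Zuo disproved it for $n=5$ \cite[Theorem 7.3]{ZZ}. We decide both parts in all dimensions.

\begin{theorem}\label{thm:closure}
Let $k$ be any field, let $n\geq3$, and put $c=(n-1)/2$. If $J$ is a parameter ideal of $k[[x_1,\ldots,x_n]]$ and $f\in\overline J$, then
\[
J:f\nsubseteq J+\overline{J^{c}}.
\]
If $\operatorname{char}k>0$, then $J:f\nsubseteq J^{\mathrm{cl}_c}$.
\end{theorem}

This proves Conjecture~\ref{conj:mz}(b), and part (a) for $n\leq3$. Proposition~\ref{prop:examples} shows that (a) fails for every $n\geq4$ and that $c$ cannot be decreased. As shown in \cite[Section 3]{MZ}, part (b) implies that the upper bound given there for $\mu_f/\tau_f$ is strict in positive characteristic when $n\geq3$.

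Section~\ref{sec:prelim} collects the background. Theorem~\ref{thm:shamash} is proved in Section~\ref{sec:blowup} and applied to nilpotent operators in Section~\ref{sec:exact}. Section~\ref{sec:chains} proves Theorems~\ref{thm:main} and~\ref{thm:regular}. Section~\ref{sec:jacobian} returns to Jacobian ideals and records a question that we have not answered. Section~\ref{sec:closure}, which is independent of Sections~\ref{sec:blowup}--\ref{sec:jacobian}, proves Theorem~\ref{thm:closure}.

\section{Preliminaries and conventions}\label{sec:prelim}

Rings are commutative and Noetherian. We write $\lambda$ for length and $\Kos(\mathbf x;-)$ for the Koszul complex on a sequence $\mathbf x$. In characteristic $p$, the letter $q$ denotes a power of $p$.

\subsection{Integral closure and $s$-closure}
Our reference is \cite{HS}. For every ideal $I$ there is an integer $c_0$ such that
\begin{equation}\label{eq:reduction}
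(\overline I)^j\subseteq I^{j-c_0}\qquad(j\geq c_0).
\end{equation}
Hence $f\in\overline I$ implies $f^{2s}\in I^{s+1}$ for $s>c_0$. If $w\in J\cap\overline{\m J}$, then an equation of integral dependence of degree $s$ shows that $w^s\in\m J^s$.

In characteristic zero, every $f\in\m\subseteq k[[x_1,\ldots,x_n]]$ satisfies
\begin{equation}\label{eq:euler}
f\in\overline{\m J_f}.
\end{equation}
Indeed, by the valuative criterion it is enough to test local $k$-algebra maps to rings $L[[u]]$ with $L$ a field. There the chain rule gives $\ord f=\ord(u\,df/du)\geq\min_i\ord(x_i\partial_if)$.

Let $J\neq0$ be an ideal of a domain of characteristic $p$, and let $c\geq1$ be rational. Then $J^{\mathrm{cl}_c}$ is the ideal of those $g$ for which some $u\neq0$ satisfies
\begin{equation}\label{eq:sclosure}
ug^q\in J^{\lceil cq\rceil}+J^{[q]}\qquad\text{for all }q\gg0.
\end{equation}
It lies in $\overline J$, and it contains $J+\overline{J^c}$ by \eqref{eq:reduction}. In \cite{Tay} and \cite{MZ} this operation is iterated, but in a domain the iteration adds nothing. To see this, put $J'=J^{\mathrm{cl}_c}$. By \eqref{eq:reduction} and finite generation, a single nonzero element multiplies $J'^{\lceil cq\rceil}+J'^{[q]}$ into $J^{\lceil cq\rceil}+J^{[q]}$ for all large $q$.

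\subsection{Jordan blocks}
Let $a$ be a nilpotent operator on a finite-dimensional vector space $M$, and let $b_j$ be the number of its Jordan blocks of size $j$. A computation on each block gives
\begin{equation}\label{eq:blocks}
b_j=\dim\frac{aM+(0:_Ma^j)}{aM+(0:_Ma^{j-1})}.
\end{equation}
In this setting, \eqref{eq:chain} therefore says that $b_1,\ldots,b_e$ are all positive.

\subsection{Grothendieck groups and Euler characteristics}
For a closed subscheme $T$ of a Noetherian scheme $Y$, let $G(T)$ be the Grothendieck group of coherent $\cO_T$-modules. By d\'evissage, it is also the Grothendieck group of coherent $\cO_Y$-modules with support in $T$. A bounded complex $C$ of coherent $\cO_Y$-modules whose homology is supported in $T$ has a class
\[
[C]=\sum_i(-1)^i[\mathcal H_i(C)]\in G(T),
\]
and this class is additive on short exact sequences of such complexes.

We use two classical facts about a nonzero finitely generated module $M$ over a local ring. If $M$ has nonzero annihilator and a finite free resolution $P$, then $\sum(-1)^i\rank P_i=0$ \cite[Theorem 19.8]{Mat}. If $\mathbf x$ is a system of parameters of $M$, then the Euler characteristic of $\Kos(\mathbf x;M)$ is the multiplicity $e(\mathbf x;M)$, which is positive \cite[Section 4.7]{BH}.

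\section{Finite projective dimension and the blow-up of the annihilator}\label{sec:blowup}

We replace $w$ by the equation $w+\sum z_iy_i$, where the $y_i$ generate $J$ and the $z_i$ are variables. This generic hypersurface is familiar from the theory of support varieties; see \cite{BW}. Its strict transform on the blow-up of $J$ is an affine bundle. If $w^s\in\m J^s$, then this bundle contains the zero section over the reduced closed fibre, and that forces an Euler characteristic to vanish.

\begin{proof}[Proof of Theorem~\ref{thm:shamash}]
Suppose that $w^s\in\m J^s$ for some $s\geq1$.

\smallskip
\noindent\emph{Step 1: A finite resolution over the generic hypersurface.}
Write $J=(y_1,\ldots,y_r)$ and put
\[
Q=R[z_1,\ldots,z_r]_{(\m,\mathbf z)},\qquad W=w+\sum_iz_iy_i,\qquad M_Q=M\otimes_RQ.
\]
The sequence $\mathbf z,W$ is regular in the local ring $Q$, so $\mathbf z$ is regular on $Q/(W)$. It is also regular on the $Q/(W)$-module $M_Q$. Let $P$ be the minimal free resolution of $M_Q$ over $Q/(W)$. Modulo $\mathbf z$ it becomes the minimal free resolution of $M$ over $R/(w)$, and hence $P$ is finite.

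Since $w$ is a nonzerodivisor, $w^s\notin\m(w^s)$, and so $J\neq(w)$. Thus $M$ has nonzero annihilator over $R/(w)$, and
\begin{equation}\label{eq:rank}
\sum_i(-1)^i\rank P_i=0.
\end{equation}
Choose a sequence $\mathbf x$ in $\m$ that is a system of parameters of $R/J$. It is empty if $M$ has finite length.

\smallskip
\noindent\emph{Step 2: The blow-up.}
Let $Y_0$ be the blow-up of $\Spec R$ along $J$, and put $Y=Y_0\times_R\Spec Q$. The invertible ideal $\cL=J\cO_Y$ defines the exceptional divisor $E$. Let $X\subseteq Y$ be the zero scheme of the function $W$, and let $H$ be the zero scheme of $W$ regarded as a section of $\cL$.

Over the chart $\Spec R_j$ of $Y_0$, where $R_j=R[J/y_j]$, the coordinate ring of $Y$ is a localization of $R_j[\mathbf z]$. The divisors $E$, $H$, and $X$ have the equations $y_j$, $W_j$, and $y_jW_j$, where
\[
W_j=\frac w{y_j}+\sum_iz_i\frac{y_i}{y_j}.
\]
The polynomial $W_j$ is monic of degree one in $z_j$. Hence $W_j$ is a nonzerodivisor, and $y_j$ is a nonzerodivisor modulo $W_j$. We obtain exact sequences
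\begin{gather}
0\longrightarrow\cL\otimes\cO_H\longrightarrow\cO_H\longrightarrow\cO_{E\cap H}\longrightarrow0,\label{eq:seq1}\\
0\longrightarrow\cL^{-1}\otimes\cO_E\longrightarrow\cO_X\longrightarrow\cO_H\longrightarrow0.\label{eq:seq2}
\end{gather}

Let $Z_0$ be the closed fibre of $Y_0\to\Spec R$ with its reduced structure. It is projective over $R/\m$. Put $Z=Z_0\times_R\Spec Q$ and $T=Z\cap H$, and identify $Z_0$ with the subscheme $\mathbf z=0$ of $Z$. Our assumption gives $(w/y_j)^s\in\m R_j$, so $w/y_j$ vanishes on $Z_0$ and therefore on $Z$. Consequently
\begin{equation}\label{eq:linear}
T\text{ is defined in }Z\text{ by the local equations }\sum_iz_i\frac{y_i}{y_j}=0.
\end{equation}
In particular, $Z_0\subseteq T$.

\smallskip
\noindent\emph{Step 3: A class fixed by $\cL$.}
For a coherent $\cO_X$-module $\cF$, set
\[
C(\cF)=P\otimes_{Q/(W)}\Kos(\mathbf x;\cF).
\]
This functor is exact and commutes with tensoring by line bundles. The complex $P$ is split exact away from the zeros of $J$, and $(J,\mathbf x)$ is $\m$-primary. So the homology of $C(\cF)$ is supported in $Z\cap\Supp\cF$.

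If $J\cF=0$, then the homology of $\Kos(\mathbf x;\cF)$ is already supported in $Z\cap\Supp\cF$. Filtering $P$ by its terms and using \eqref{eq:rank}, we get
\[
[C(\cF)]=\sum_i(-1)^i\rank P_i\cdot[\Kos(\mathbf x;\cF)]=0\quad\text{in }G(Z\cap\Supp\cF).
\]
This applies to $\cO_{E\cap H}$ and to $\cL^{-1}\otimes\cO_E$. Put $\alpha=[C(\cO_H)]\in G(T)$, and let $\iota\colon T\to Z$ be the inclusion. Then \eqref{eq:seq1} and \eqref{eq:seq2} give
\begin{equation}\label{eq:alpha}
\cL\cdot\alpha=\alpha\quad\text{in }G(T),\qquad [C(\cO_X)]=\iota_*\alpha\quad\text{in }G(Z).
\end{equation}

\smallskip
\noindent\emph{Step 4: Restriction to $\mathbf z=0$.}
Define $\kappa\colon G(Z)\to G(Z_0)$ by $\kappa[\cF]=[\Kos(\mathbf z;\cF)]$. Let $\cV$ be the kernel of the surjection $\cO_T^r\to\cL|_T$ given by $y_1,\ldots,y_r$. It is locally free of rank $r-1$. By \eqref{eq:linear}, $\mathbf z$ is a section of $\cV$, and its zero scheme is $Z_0$. Let $K'=\bigwedge^\bullet\cV^\vee$ be the Koszul complex of this section, and define $\kappa'\colon G(T)\to G(Z_0)$ by $\kappa'[\cF]=[K'\otimes\cF]$.

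In the dual sequence $0\to\cL^{-1}|_T\to\cO_T^r\to\cV^\vee\to0$, contraction with $\mathbf z$ kills the subbundle. Taking exterior powers therefore gives an exact sequence of complexes of locally free $\cO_T$-modules
\[
0\longrightarrow\cL^{-1}\otimes K'[1]\longrightarrow\Kos(\mathbf z;\cO_T)\longrightarrow K'\longrightarrow0.
\]
It follows that $\kappa(\iota_*\beta)=\kappa'(\beta)-\kappa'(\cL^{-1}\cdot\beta)$ for every $\beta\in G(T)$. Taking $\beta=\alpha$ and using \eqref{eq:alpha}, we find
\begin{equation}\label{eq:vanish}
[\Kos(\mathbf z;C(\cO_X))]=\kappa[C(\cO_X)]=0\quad\text{in }G(Z_0).
\end{equation}

\smallskip
\noindent\emph{Step 5: The Euler characteristic.}
As $Z_0$ is projective over $R/\m$, the Euler characteristic of sheaf cohomology defines a homomorphism $G(Z_0)\to\mathbb Z$. Apply it to \eqref{eq:vanish}. The projection formula shows that
\[
P\otimes\Kos\bigl(\mathbf x,\mathbf z;R\Gamma(X,\cO_X)\bigr)
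\]
has Euler characteristic zero.

Let $D$ be the cone of $Q/(W)\to R\Gamma(X,\cO_X)$. The map $X\to\Spec Q/(W)$ is projective, and it is an isomorphism away from the zeros of $J$. Hence $D$ has bounded, finitely generated cohomology supported on the zeros of $J$. Thus $\Kos(\mathbf x,\mathbf z;D)$ has cohomology of finite length, and by \eqref{eq:rank} its tensor product with $P$ has Euler characteristic zero. We conclude that
\[
0=\chi\bigl(\Kos(\mathbf x,\mathbf z;P)\bigr)=\chi\bigl(\Kos(\mathbf x,\mathbf z;M_Q)\bigr)=\chi\bigl(\Kos(\mathbf x;M)\bigr)=e(\mathbf x;M).
\]
This contradicts $e(\mathbf x;M)>0$.
\end{proof}

\section{Exact nilpotent operators and arcs}\label{sec:exact}

Fix $d\geq2$. We say that a ring element $a$ is \emph{$d$-exact} on a module $N$ if
\[
N\neq0,\qquad a^dN=0,\qquad 0:_Na=a^{d-1}N.
\]
Induction on $j$ then gives $0:_Na^j=a^{d-j}N$ for $0\leq j\leq d$. The property persists after localization at a prime in the support of $N$. The first lemma extends \cite[Lemma 3.4]{ZZ} to modules and to gaps in any position.

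\begin{lemma}\label{lem:subquotient}
Let $a$ act nilpotently on a module $M$, and let $j\geq0$. Suppose that $a^jM\neq0$ and
\begin{equation}\label{eq:gap}
0:_Ma^{j+d-1}\subseteq aM+(0:_Ma^j).
\end{equation}
Then $a$ is $d$-exact on $N=a^jM/a^{j+d}M$.
\end{lemma}
\begin{proof}
Nilpotence gives $N\neq0$. Write $K_i=0:_Ma^i$. We claim that $K_{j+1}\subseteq a^iM+K_j$ for $0\leq i\leq d-1$. This is clear for $i=0$. Suppose that $i\leq d-2$ and that $x\in K_{j+1}$ has the form $a^ix'+x''$ with $x''\in K_j$. Then $x'\in K_{j+1+i}\subseteq aM+K_j$ by \eqref{eq:gap}, so $x\in a^{i+1}M+K_j$. The claim follows.

Now let $a^jx$ represent an element of $0:_Na$, say $a^{j+1}x=a^{j+d}x'$. Then $x-a^{d-1}x'$ lies in $K_{j+1}\subseteq a^{d-1}M+K_j$. Hence $a^jx\in a^{j+d-1}M$, as required.
\end{proof}

The next lemma is in essence the fact that a module lifting from $R/(f)$ to $R/(f^2)$ has finite projective dimension; compare \cite[Proposition 3.2]{ADS}. We give a direct proof.

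\begin{lemma}\label{lem:finite-pd}
Let $(R,\m)$ be a regular local ring. If $f\in R$ is $d$-exact on a finitely generated module $N$, then $0\neq f\in\m$ and $N$ has finite projective dimension over $R/(f^d)$.
\end{lemma}
\begin{proof}
The first assertion follows from $N\neq0$. Put $S=R/(f^d)$. The $S$-module $R/(f)$ has a free resolution whose maps are alternately $f$ and $f^{d-1}$, so $\Tor_i^S(N,R/(f))=0$ for $i>0$. Thus, if $P$ is the minimal $S$-free resolution of $N$, then $P/fP$ resolves $N/fN$.

Lift $P$ to a sequence of maps $\partial$ between free $R$-modules $\widetilde P_i$. Then $\partial^2=f^d\theta$ for a map $\theta$ that commutes with $\partial$. On $G_i=\widetilde P_i\oplus\widetilde P_{i-1}$ define
\[
\Delta(u,v)=(\partial u+fv,\ -f^{d-1}\theta u-\partial v).
\]
One has $\Delta^2=0$, and $(u,v)\mapsto u\bmod f$ is a surjective chain map $G\to P/fP$. Its kernel is acyclic, because a cycle $(fu,v)$ satisfies $v=-\partial u$ and so equals $\Delta(0,u)$. Hence $G$ is an $R$-free resolution of $N/fN$. It is minimal since $d\geq2$, and therefore finite since $R$ is regular. So $P$ is finite.
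\end{proof}

\begin{prop}\label{prop:core}
Let $(R,\m)$ be a regular local ring. Suppose that $f$ is $d$-exact on a finitely generated module $N$, and put $J=\Ann_RN$. Then:
\begin{enumerate}
\item[(i)] $f^{ds}\notin\m J^s$ for all $s\geq1$;
\item[(ii)] $(R/J,f)$ has a finite $d$-arc.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is Theorem~\ref{thm:shamash} for $w=f^d$, which applies by Lemma~\ref{lem:finite-pd}.

For (ii), let $R'=R[J/w]=\bigcup_sw^{-s}J^s$. By (i) we have $\m R'\neq R'$. Choose a maximal ideal $\mathfrak n$ of $R'$ containing $\m$. Its residue field is finite over $R/\m$ by the Nullstellensatz. Let $\mathfrak q$ be maximal among the primes of $R'_{\mathfrak n}$ that do not contain $w$. The local domain $D=R'_{\mathfrak n}/\mathfrak q$ becomes a field when the nonunit $w$ is inverted, so $\dim D=1$.

By the Krull--Akizuki theorem \cite[Theorem 11.7]{Mat}, a localization $V$ of the normalization of $D$ is a discrete valuation ring that dominates $D$ and has finite residue field extension. In $V$ the element $f$ is a nonzero nonunit, and $JV=f^dV$. The ring $V/(f^d)$ has finite length over $R$. So $R/J\to V/(f^d)$ is a finite $d$-arc.
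\end{proof}

\section{Chains of ideal quotients}\label{sec:chains}

We prove the two main theorems for gaps of arbitrary length. In finite dimension, \eqref{eq:gap} says that no Jordan block has size $j+1,\ldots,j+d-1$.

\begin{theorem}\label{thm:gap}
Let $A$ be a Noetherian ring, let $a\in A$ be nilpotent, and let $d\geq2$. Suppose that \eqref{eq:gap} holds for some finitely generated $A$-module $M$ and some $j$ with $a^jM\neq0$. Then $(A,a)$ has a $d$-arc, which can be chosen finite if $A$ is Artinian. Conversely, every finite $d$-arc gives such a module.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:subquotient}, $a$ is $d$-exact on a finitely generated module $N$. Let $\mathfrak p$ be a minimal prime of its support. The ring $\bar A=A_{\mathfrak p}/\Ann N_{\mathfrak p}$ is Artinian local, so Cohen's structure theorem gives $\bar A=R/J$ with $R$ regular local. Any lift $f\in R$ of $a$ is $d$-exact on $N_{\mathfrak p}$, and $J=\Ann_RN_{\mathfrak p}$. Proposition~\ref{prop:core}(ii) provides a finite $d$-arc of $(\bar A,a)$, which we compose with $A\to\bar A$. If $A$ is Artinian, this last map is surjective, so the composite is finite.

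For the converse, take $M=V/(b^d)$ and $j=0$.
\end{proof}

\begin{theorem}\label{thm:gap-regular}
Let $I$ be an ideal of a regular ring $R$, let $d\geq2$, and suppose that $f^{ds}\in I^{s+1}$ for some $s\geq1$. If $f^j\notin I$, then
\[
I:f^{j+d-1}\nsubseteq(I:f^j,\,f).
\]
\end{theorem}
\begin{proof}
If the containment holds, Lemma~\ref{lem:subquotient} gives a subquotient $N$ of $R/I$ on which $f$ is $d$-exact. Localize at a maximal ideal $\m$ in the support of $N$, and put $J=\Ann N$. Then $I\subseteq J\subseteq\m$, so $f^{ds}\in J^{s+1}\subseteq\m J^s$. This contradicts Proposition~\ref{prop:core}(i).
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:regular} are the cases $d=2$ of Theorems~\ref{thm:gap} and~\ref{thm:gap-regular}.

\begin{remark}\label{rem:local}
Suppose that $(A,\m)$ is local and that \eqref{eq:chain} holds. Nakayama's lemma, applied to the successive quotients of the chain, gives
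\[
0:_Ma^j\nsubseteq aM+(0:_Ma^{j-1})+\m(0:_Ma^j)\qquad(1\leq j\leq e).
\]
For $M=A$ and $j=1$ this is the local refinement in \cite[Theorem 1.3]{ZZ}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:regular} needs $R$ to be regular. In $k[[t^2,t^3]]$ the element $f=t^3$ is integral over $I=(t^2)$, but $I:f=(I,f)$.
\end{remark}

\section{Jacobian ideals in arbitrary characteristic}\label{sec:jacobian}

We first check that Theorem~\ref{thm:main} contains Theorem~\ref{thm:zz}.

\begin{lemma}\label{lem:differential}
Let $A$ be an algebra over a field $k$ of characteristic zero. If $d_{A/k}a=0$, then $(A,a)$ has no $2$-arc.
\end{lemma}
\begin{proof}
Suppose that $A\to V/(b^2)$ is a $2$-arc, and let $i\geq1$ be the valuation of $b$. The target has a coefficient field $L$ containing the image of $k$ \cite[Lemma 4.1]{ZZ}, so it is isomorphic to $L[u]/(u^{2i})$. The derivation $d/du$ from this ring to $L[u]/(u^{2i-1})$ sends $b$ to an element of order $i-1$, which is nonzero. Composing it with the arc gives a $k$-derivation of $A$ that does not kill $a$.
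\end{proof}

\begin{corollary}\label{cor:jacobian}
Let $k$ be any field and let $f\in\m^2\subseteq R=k[[x_1,\ldots,x_n]]$. If $\operatorname{char}k>0$, assume that $f^{2s}\in J_f^{s+1}$ for some $s\geq1$, for instance that $f\in\overline{J_f}$. Put $e=e(f)$. Then
\[
J_f:f^j\nsubseteq(J_f:f^{j-1},\,f)+\m(J_f:f^j)\qquad(1\leq j\leq e).
\]
If $J_f$ is $\m$-primary, then $f$ acts on $R/J_f$ with Jordan blocks of each size $1,\ldots,e$, and
\[
\mu_f\leq e\,\tau_f-\binom e2.
\]
\end{corollary}
\begin{proof}
In characteristic zero, $f\in\overline{J_f}$ by \eqref{eq:euler}. So Theorem~\ref{thm:regular} and Remark~\ref{rem:local} give the first assertion in all cases. If $J_f$ is $\m$-primary, then $b_1,\ldots,b_e\geq1$ by \eqref{eq:blocks}, and
\[
e\,\tau_f-\mu_f=\sum_{j=1}^e(e-j)b_j\geq\binom e2.\qedhere
\]
\end{proof}

The first assertion does not require the critical point to be isolated. The numerical bound improves the bound $\mu_f\leq e\,\tau_f-(e-1)$ of \cite[Corollary 6.3]{ZZ} when $e\geq3$.

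\begin{example}\label{ex:sharp}
In characteristic $p$, let $f=x^p+x^{2p+1}\in k[[x]]$. Then $J_f=(x^{2p})$, so $f^{2s}\in J_f^s$ for every $s$. However, $J_f:f=(x^p)=(J_f,f)$.
\end{example}

Theorem~\ref{thm:shamash} also applies to $w=f$ itself.

\begin{corollary}\label{cor:pd}
Let $\operatorname{char}k=0$ and $0\neq f\in\m^2\subseteq R=k[[x_1,\ldots,x_n]]$. Every nonzero finitely generated module over the Tjurina algebra $R/(J_f,f)$ has infinite projective dimension over $R/(f)$.
\end{corollary}
\begin{proof}
Such a module $M$ satisfies $f\in\overline{\m J_f}\subseteq\overline{\m\Ann_RM}$ by \eqref{eq:euler}.
\end{proof}

\begin{remark}
Our method gives one block of each size, and no more. We do not know whether, for every $n$, there is a constant $\gamma_n>0$ such that $b_1\geq\gamma_n\mu_f$ whenever $f\in\overline{J_f}$. For $n\leq6$ there is one: $b_1\geq2\tau_f-\mu_f$, and the bound of \cite{MZ} gives $\tau_f\geq0.51\,\mu_f$ in that range. In particular, for $f\in\overline{J_f}$ and $n\leq6$, the noncontainment \eqref{eq:hns} also follows from \cite{MZ}.
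\end{remark}

\section{The optimal integral-closure strengthening}\label{sec:closure}

As in \cite{MZ}, we pass to Frobenius powers and compare lengths with volumes. The new ingredient is a filtered analogue of Iarrobino's bound on the Hilbert function of a Gorenstein Artin algebra \cite{Iar}. It rests on a combinatorial substitute for the Lefschetz property, valid over any field.

\begin{lemma}\label{lem:shadow}
Let $B$ be a finite free module over $k[y_1,\ldots,y_n]/(y_1^q,\ldots,y_n^q)$, and put $F^j=(\mathbf y)^jB$. Suppose that $0\leq m\leq t$ and $2t\leq n(q-1)$. Let $L\supseteq F^{t-m}$ and $L'\supseteq F^t$ be subspaces of $B$ with $(\mathbf y)^mL\subseteq L'$. Then
\[
\dim_kL/F^{t-m}\leq\dim_kL'/F^t.
\]
\end{lemma}
\begin{proof}
The monomials $y^\alpha e_l$, with $\alpha\in\Pi=\{0,\ldots,q-1\}^n$, form a basis of $B$. Order them by $|\alpha|$, and then lexicographically by $(\alpha,l)$. Call the least monomial occurring in a nonzero element its initial monomial. The left side of the inequality counts the initial monomials of $L$ of degree less than $t-m$. The right side counts those of $L'$ of degree less than $t$.

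Let $y^\alpha e_l$ be an initial monomial of $L$. If $\alpha'\in\Pi$ satisfies $\alpha'\geq\alpha$ componentwise and $|\alpha'|=|\alpha|+m$, then multiplication by $y^{\alpha'-\alpha}$ shows that $y^{\alpha'}e_l$ is an initial monomial of $L'$. By a theorem of de Bruijn, van Ebbenhorst Tengbergen, and Kruyswijk \cite{BTK}, the poset $\Pi$ is a disjoint union of saturated chains, each running from some degree $j$ to degree $n(q-1)-j$. If $|\alpha|<t-m$, then $|\alpha|+m\leq n(q-1)-|\alpha|$, so we can move $\alpha$ up its chain by $m$ steps. This injects the first set of initial monomials into the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Write $R=k[[x_1,\ldots,x_n]]$, $J=(y_1,\ldots,y_n)$, $\mu=\lambda(R/J)$, and $K=J:f$. In Steps 1--4 we assume that $\operatorname{char}k=p>0$ and that $K\subseteq J^{\mathrm{cl}_c}$, and we derive a contradiction. Since $J+\overline{J^c}\subseteq J^{\mathrm{cl}_c}$, this proves both assertions in positive characteristic.

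\smallskip
\noindent\emph{Step 1: Frobenius powers.}
Let $g_1,\ldots,g_\nu$ generate the proper ideal $K$, and choose one element $u\neq0$ satisfying \eqref{eq:sclosure} for all of them. For large $q$, put
\[
B=R/J^{[q]},\qquad F^j=J^jB,\qquad \bar K=\Ann_B(f^q).
\]
The Frobenius map of $R$ is flat \cite{Kunz}, so $\bar K=(g_1^q,\ldots,g_\nu^q)B$. The ring $B$ is Artinian Gorenstein. So is $B/\bar K\simeq f^qB$, because it has a simple socle.

Since $R$ is free of rank $\mu$ over $k[[y_1,\ldots,y_n]]$, the module $B$ and its filtration are as in Lemma~\ref{lem:shadow}. Let $\Phi(\sigma)$ be the volume of $\{v\in[0,1]^n:\sum v_i\leq\sigma\}$. Counting monomials shows that
\begin{equation}\label{eq:volume}
\frac{\lambda(B/F^j)}{\mu q^n}\longrightarrow\Phi(\sigma)\qquad\text{as }q\to\infty\text{ and }j/q\to\sigma.
\end{equation}

By \eqref{eq:reduction}, $f^q\in J^{q-c_0}$ for a constant $c_0$. Also $F^{nq}=0$. Hence $F^{(n-1)q+c_0}\subseteq\bar K$. Fix $0<\delta<1$ and put
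\[
i=\lceil cq\rceil,\qquad m=\lfloor\delta q\rfloor,\qquad t=(n-1)q+c_0-i.
\]
Then $F^{i+t}\subseteq\bar K$ and $t/q\to c$. For large $q$ we have $m\leq t$ and $2t\leq n(q-1)$. We estimate
\[
\Lambda=\lambda\bigl((\bar K+F^i)/(\bar K+F^{i+m})\bigr)
\]
from both sides.

\smallskip
\noindent\emph{Step 2: An upper bound from duality.}
Let $L=\bar K:_BF^{i+m}$ and $L'=\bar K:_BF^i$. Duality in $B/\bar K$ gives $\Lambda=\lambda(L/L')$. We have $F^{t-m}\subseteq L$, $F^t\subseteq L'$, and $J^mL\subseteq L'$. By Lemma~\ref{lem:shadow},
\begin{equation}\label{eq:upper}
\Lambda=\lambda(L/F^{t-m})+\lambda(F^{t-m}/F^t)-\lambda(L'/F^t)\leq\lambda(F^{t-m}/F^t).
\end{equation}

\smallskip
\noindent\emph{Step 3: A lower bound from finite generation.}
The module $\Gamma=(\bar K+F^{i+m})/F^{i+m}$ has $\nu$ generators. It is killed by $uJ^m+J^{[q]}$, since $ug_l^q\in F^i$ for each $l$. Therefore
\[
\lambda(\Gamma)\leq\nu\Bigl(\lambda(R/J^m)+\lambda\bigl(R/(u,J^{[q]})\bigr)\Bigr)
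=\nu\mu\frac{\delta^n}{n!}q^n+O(q^{n-1}).
\]
On the other hand,
\begin{equation}\label{eq:lower}
\Lambda=\lambda\bigl((\bar K+F^i)/F^{i+m}\bigr)-\lambda(\Gamma)\geq\lambda(F^i/F^{i+m})-\lambda(\Gamma).
\end{equation}

\smallskip
\noindent\emph{Step 4: Comparison.}
Combine \eqref{eq:upper} and \eqref{eq:lower}, divide by $\mu q^n$, and let $q\to\infty$. By \eqref{eq:volume},
\begin{equation}\label{eq:second}
\Phi(c+\delta)-2\Phi(c)+\Phi(c-\delta)\leq\frac{\nu\,\delta^n}{n!}\qquad(0<\delta<1).
\end{equation}
Let $h$ be the density of a sum of $n-1$ independent uniform random variables on $[0,1]$. Then $\Phi''(\sigma)=h(\sigma)-h(\sigma-1)$. For $n\geq3$ the function $h$ is continuous and strictly increasing on $[0,c]$, so $\Phi''(c)>0$. The left side of \eqref{eq:second} is $\Phi''(c)\delta^2+o(\delta^2)$. As $n\geq3$, this is impossible for small $\delta$.

\smallskip
\noindent\emph{Step 5: Characteristic zero.}
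Suppose that $\operatorname{char}k=0$ and $K\subseteq J+\overline{J^c}$. Since $J\subseteq K$, we can choose $g_1,\ldots,g_\nu$ and positive integers $r,D$ such that
\begin{gather*}
\m^D\subseteq J^{(n-1)r},\qquad J:f=(J,g_1,\ldots,g_\nu),\\
f^r\in J(J,f)^{r-1},\qquad g_l^{2r}\in J^{n-1}(J^{n-1},g_l^2)^{r-1}\quad(1\leq l\leq\nu).
\end{gather*}
The last two conditions express the integrality of $f$ over $J$ and of $g_l^2$ over $J^{n-1}$. By Nakayama's lemma, the first condition can be tested modulo $\m^{D+1}$. When it holds, so can the others. All of them are thus determined by the ranks of finitely many matrices, whose entries are integer polynomials in the coefficients of degree at most $D$ of the $y_i$, $f$, and the $g_l$.

Take the subring of $k$ generated by these coefficients, and invert a largest nonzero minor of each matrix. This is a finitely generated $\mathbb Z$-algebra, and reduction modulo a maximal ideal preserves all the ranks. The truncated series therefore specialize to a counterexample over a finite field, contrary to Steps 1--4.
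\end{proof}

The next examples are obtained from the five-variable example of \cite[Theorem 7.3]{ZZ} by varying the degree and the dimension. The argument is the one given there.

\begin{prop}\label{prop:examples}
Let $n\geq3$, $d\geq3$, and $\ell=x_1+\cdots+x_n$. Put
\[
f=\frac1{d+1}\sum_{i=1}^nx_i^{d+1}+\ell^{d+2}\in\mathbb Q[[x_1,\ldots,x_n]],\qquad
j=\left\lceil\frac{(n-1)d-n-1}2\right\rceil.
\]
Then $J_f$ is $\m$-primary and $J_f:f\subseteq J_f+\overline{J_f^{\,j/d}}$.
\end{prop}
\begin{proof}
The derivatives $x_i^d+(d+2)\ell^{d+1}$ have initial forms $x_i^d$, which form a regular sequence. By \cite{VV}, the associated graded ring of $R/J_f$ is $C=\mathbb Q[x_1,\ldots,x_n]/(x_1^d,\ldots,x_n^d)$. In particular, $J_f$ is $\m$-primary. Every monomial of degree $nd$ is divisible by some $x_i^d$, so Nakayama's lemma gives $\m^{nd}=J_f\m^{(n-1)d}$. Thus $\m^d\subseteq\overline{J_f}$, and $\m^j\subseteq\overline{J_f^{\,j/d}}$.

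We have $(d+1)f-\sum_ix_i\partial_if=-\ell^{d+2}$. By the strong Lefschetz property \cite{Sta}, multiplication by $\ell^{d+2}$ is injective on $C_i$ whenever $2i+d+2\leq n(d-1)$, that is, whenever $i<j$. So the initial form of a nonzero element of $R/J_f$ killed by $f$ has degree at least $j$. Hence $J_f:f\subseteq J_f+\m^j$.
\end{proof}

Since $j/d\to(n-1)/2$ as $d\to\infty$, no smaller exponent can be used in Theorem~\ref{thm:closure}, even for Jacobian ideals over $\mathbb Q$.

\begin{corollary}\label{cor:mz}
Conjecture~\ref{conj:mz}\textup{(b)} is true. Conjecture~\ref{conj:mz}\textup{(a)} is true over every field for $n\leq3$. For every $n\geq4$ it fails for
\[
f=\frac15\sum_{i=1}^nx_i^5+(x_1+\cdots+x_n)^6\in\mathbb Q[[x_1,\ldots,x_n]].
\]
\end{corollary}
\begin{proof}
Part (b), and part (a) for $n=3$, are cases of Theorem~\ref{thm:closure}. For $n<3$, adjoin $3-n$ variables $\mathbf u$ and put $J=(J_f,\mathbf u)$. If $J_f:f\subseteq\overline{J_f}$, then $J:f=(J_f:f,\mathbf u)\subseteq\overline J$, contrary to Theorem~\ref{thm:closure}. For $n\geq4$, take $d=4$ in Proposition~\ref{prop:examples}. Then $j=\lceil(3n-5)/2\rceil\geq4$, so $J_f:f\subseteq\overline{J_f}$.
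\end{proof}

\end{document}
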